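\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\At}{\widetilde{A}}

\begin{document}
\title{On analytic normality of infinite integral extensions}
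\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent domain, Henselian along a nonzero ideal $I$ and not necessarily local. Let $S$ be a normal domain integral over $R$, and let $\widehat S$ be its completion along the integral closures of the powers of $I$. When $S$ is finite over $R$, Zariski's theorem on analytic normality says that $\widehat S$ is a normal domain. We remove the finiteness assumption when $R$ contains $\Q$, and when $I=(\pi)$ and $\widehat S[1/\pi]$ is perfectoid. In particular, Faltings' ring $\widehat{\Rb}$ of relative $p$-adic Hodge theory is a normal domain. In general $\widehat S$ is a domain, but it need not be normal.
\end{abstract}
\maketitle

\section{Introduction}

Zariski proved that the completion of a normal variety at a point is irreducible and normal \cite{Zar48,Zar50}. In the form given to it by Grothendieck \cite[7.8.3]{EGAIV}, the theorem implies that the completion of an excellent normal domain along a connected closed subset is a normal domain. Here, and below, a domain is \emph{normal} if it is integrally closed in its fraction field.

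Many rings in current use are obtained by first making an \emph{infinite} normal integral extension and then completing. The basic example goes back to Faltings \cite{Fal88}. One starts from a $p$-adic ring such as $R=\mathbb Z_p\langle x_1^{\pm1},\dots,x_d^{\pm1}\rangle$, normalizes it in the maximal extension that is \'etale away from $p$, and takes the $p$-adic completion $\widehat{\Rb}$. The relative period rings are built from this ring \cite{Bri08}. Other examples are the affinoid perfectoid algebras attached to towers of finite covers of affinoids. The problem we consider is whether Zariski's theorem holds for such rings. The classical proof rests on the regularity of the completion map of a Noetherian ring, and it gives no information about a completed infinite union.

The earlier results that we know concern a local base, an explicit tower, or a weaker property. Heitmann \cite{Hei22} proved that the completion of the absolute integral closure $R^+$ of a complete local domain is a domain. Normality is known for standard towers obtained by extracting roots of coordinates, see \cite[Proposition A.6]{And06}, \cite{KS} and \cite[Section 4]{HM}. Hayashi, Ishiro and Shimomoto \cite{HIS} study, for perfectoid towers, complete integral closedness inside the generic fiber, and Dine \cite{Din} describes the Shilov boundary of a completed integral extension. In the negative direction, Heitmann and Ma \cite{HM} show that $\widehat{R^+}$ is not \emph{completely} integrally closed in its fraction field when $R$ is complete local of mixed characteristic and $\dim R\geq 2$. So normality cannot in general be deduced from a theorem saying that bounded meromorphic functions are regular.

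For an ideal $I\subseteq R$ and a normal domain $S$ that is an integral extension of $R$, put
\[\widehat S:=\varprojlim_n S/\overline{I^nS},\]
where the bar denotes integral closure of ideals. This is the ordinary $I$-adic completion if $I$ is principal, and also if $R$ is excellent and $S$ is finite over $R$. Our main result is the following.

\begin{theoremA}
Let $R$ be an excellent domain and $I$ a nonzero ideal such that $(R,I)$ is a Henselian pair. Let $S$ be a normal domain that is an integral extension of $R$. Then $\widehat S$ is a domain. It is normal in each of the following cases:
\begin{itemize}
\item[(a)] $R$ contains $\Q$.
\item[(b)] $I=(\pi)$ contains a power of a prime $p$, and the Tate ring $\widehat S[1/\pi]$ is perfectoid.
\end{itemize}
\end{theoremA}

There is no condition on the singularities of $R$ or on the ramification of $S$. The perfectoid hypothesis in (b) cannot be deleted: Proposition~\ref{prop:example} gives an extension of $\mathbb F_p[[\pi,u]]$ whose $\pi$-adic completion is not normal. Taking $R$ complete local and $S=R^+$ in (b) also covers the question at the end of \cite{HM}. Our main application is to Faltings' ring, for which the base is usually not local.

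\begin{theoremB}
Let $R$ be an excellent normal domain of characteristic zero that is Henselian along $pR$. Let $\Rb\subseteq R^+$ be the union of the finite normal extensions of $R$ that become \'etale after inverting $p$. Then the $p$-adic completion $\widehat{\Rb}$ is a normal domain. It is completely integrally closed in its fraction field exactly when $\dim R=1$.
\end{theoremB}

It follows that the relative period rings $A_{\inf}$ and $B_{\mathrm{dR}}^+$ have no zero divisors (Corollary~\ref{cor:periods}).

We describe the idea of the proof. Let $h=f/g$ be integral over $\widehat{R^+}$. Above a valuation at which $g$ has constant finite value, $h$ depends continuously on the Galois action. The difficulty is that $g$ may have infinite value elsewhere. We connect valuations by paths at a finite level. A Harnack type inequality carries continuity to every point of a path except its far end. The integral equation confines the values of $\sigma h-h$ near that end to a set of small measure, independent of $\sigma$, and this lets us reach the end. The same confinement then shows that $h$ is approximated by elements of $R^+$ locally on a blowup. The hypotheses (a) and (b) are needed only to glue these approximations and to descend to $S$.

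Section 2 fixes notation. Section 3 constructs the paths and proves that $\widehat S$ is a domain. Section 4 contains the remaining proofs and the examples.

\section{Preliminaries}

From now on $R$ is an excellent domain and $(R,I)$ is a Henselian pair with $I\neq0$. We fix an absolute integral closure $R^+$ and regard all integral extension domains of $R$ as subrings of $R^+$.

\subsection{Levels and models}
A \emph{level} is a normal domain $T$ with $R\subseteq T\subseteq R^+$ that is finite over $R$. By excellence, every finite subset of $R^+$ lies in a level. Since $(T,IT)$ is Henselian, $\Spec(T/IT)$ is connected. We write $G_T=\Aut(R^+/T)$.

Let $V$ be the set of real valuations $w$ of the field $\Frac R^+$ that are nonnegative on $R$ and satisfy $w(I):=\min_{a\in I}w(a)=1$. Define $V_T$ in the same way for $\Frac T$. We write $w\mid v$ if $w\in V$ restricts to $v\in V_T$. The valuations $w\mid v$ form one $G_T$-orbit.

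A \emph{model} of $T$ is a normal integral scheme $Y$, proper and birational over $\Spec T$, such that $I\cO_Y$ is invertible. Let $Z_Y$ be the divisor defined by $I\cO_Y$. It is connected, because $Y\to\Spec T$ has connected fibers. The components of $Z_Y$ give a finite set $\Gamma_Y\subseteq V_T$. For the normalized blowup of $IT$ we denote this set by $\Gamma_T$; it is the set of normalized Rees valuations of $IT$. Every model dominates this blowup, so $\Gamma_T\subseteq\Gamma_Y$. If $T\subseteq T'$ are levels, the normalization $Y'$ of $Y$ in $\Frac T'$ is a model of $T'$, and $\Gamma_{Y'}$ consists of all extensions of members of $\Gamma_Y$.

\subsection{The completed ring}
For $a\in R^+$ put $\nu(a)=\inf_{w\in V}w(a)$. By the theory of Rees valuations \cite[Chapter 10]{SH06}, for $a$ in a level $T$ we have
\begin{equation}\label{eq:rees}
\nu(a)=\min_{v\in\Gamma_T}v(a),\qquad\text{and}\qquad \nu(a)\geq n\iff a\in\overline{I^nT}.
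\end{equation}
Hence $A:=\widehat{R^+}$ is the completion of $R^+$ with respect to $\nu$, and for every normal $S$ between $R$ and $R^+$, the ring $\widehat S$ is the closure of $S$ in $A$. The group $\Aut(R^+/R)$ acts on $A$ and preserves $\nu$.

Each $w\in V$ extends by continuity to a valuation $w\colon A\to[0,\infty]$. Its support $\mathfrak p_w=\{f: w(f)=\infty\}$ is a prime ideal, which may be nonzero. We still have $\nu(f)=\inf_w w(f)$ on $A$, and $\nu(f)=\infty$ only for $f=0$.

\begin{lemma}\label{lem:constant}
For every nonzero $g\in A$ there are a level $T$ and $v\in\Gamma_T$ such that $w(g)=\nu(g)<\infty$ for all $w\mid v$.
\end{lemma}
\begin{proof}
Choose a level $T$ and $a\in T$ with $\nu(g-a)>\nu(g)$. By \eqref{eq:rees}, some $v\in\Gamma_T$ has $v(a)=\nu(a)=\nu(g)$. For $w\mid v$ we get $w(g)=w(a)=\nu(g)$.
\end{proof}

\subsection{Perfectoid Tate rings}\label{ss:perfectoid}
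Suppose that $I=(\pi)$. Then $\pi^n\widehat S=\{f\in\widehat S:\nu(f)\geq n\}$, so $\widehat S$ is the ring of power-bounded elements of the uniform Tate ring $\widehat S[1/\pi]$. This Tate ring is \emph{perfectoid} if it has a topologically nilpotent unit $\varpi$ such that $p\in\varpi^p\widehat S$ and the Frobenius map $\widehat S/\varpi\to\widehat S/\varpi^p$ is bijective. If $p^k\in I$, then $A[1/\pi]$ is perfectoid, with $\varpi=\pi^{1/pk}$.

We use two facts about an affinoid perfectoid space $\cX=\Spa(B,B^+)$, see \cite[Theorem 6.3]{Sch12} and \cite[Theorem 8.7 and Proposition 8.8]{Sch17}.
\begin{itemize}
\item[(F1)] $H^0(\cX,\cO^+_\cX)=B^+$, and $H^1(\cX,\cO^+_\cX)$ is killed by every topologically nilpotent element of $B$.
\item[(F2)] If $\cX'\to\cX$ is a surjective map of affinoid perfectoid spaces, then $B^+$ is the equalizer of the two maps $\cO^+(\cX')\to\cO^+(\cX'\times_\cX\cX')$.
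\end{itemize}

\section{Paths of valuations and integral elements}

This section transfers two properties of valuations on a surface, concavity and a Harnack type inequality, first to $A$ and then to its integral closure.

\begin{definition}
A \emph{path} in $V_T$ from $v_0$ to $v_1$ is a family $(v_t)_{t\in[0,1]}$ in $V_T$ with the following properties.
\begin{itemize}
\item[(P1)] There is a subdivision of $[0,1]$ into finitely many closed intervals, on each of which $t\mapsto v_t(a)$ is continuous and concave for all nonzero $a\in T$.
\item[(P2)] For every $t<1$ there is $c_t>0$ such that $v_t(a)\geq c_tv_0(a)$ for all $a\in T$.
\end{itemize}
\end{definition}

The intersection argument in the next proof is the usual one for Izumi's inequality on a surface, see \cite{Izu85,BFJ14}.

\begin{lemma}\label{lem:path}
Let $Y$ be a model of $T$. Suppose that the components of $Z_Y$ belonging to distinct $v,v'\in\Gamma_Y$ both contain a point $y$ with $\dim\cO_{Y,y}=2$. Then there is a path from $v$ to $v'$ whose members are nonnegative on $\cO_{Y,y}$.
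\end{lemma}
\begin{proof}
Put $D=\cO_{Y,y}$ and write $ID=(\pi)$. By resolution of excellent surfaces \cite{Lip78}, followed by blowups of closed points, there is a proper birational map $W\to\Spec D$ such that $W$ is regular, the divisor of $\pi$ has simple normal crossings support, and the closed fiber is a curve. This fiber is connected. So there are components $E_0,\dots,E_r$ of the divisor of $\pi$ such that $E_0$ and $E_r$ define $v$ and $v'$, the curves $E_1,\dots,E_{r-1}$ are exceptional, and consecutive ones are distinct and meet. Put $m_i=\ord_{E_i}(\pi)$ and $u_i=\ord_{E_i}/m_i$.

Fix a point of $E_i\cap E_{i+1}$. For $s\in[0,1]$, let $u_{i,s}$ be the monomial valuation at this point that gives the local equations of $E_i$ and $E_{i+1}$ the weights $(1-s)/m_i$ and $s/m_{i+1}$. Then $u_{i,s}\in V_T$, $u_{i,0}=u_i$ and $u_{i,1}=u_{i+1}$. For nonzero $a\in D$, the function $s\mapsto u_{i,s}(a)$ is nonnegative and is the minimum of finitely many affine functions, given by the vertices of the Newton polygon of $a$. Concatenating these segments gives a family satisfying (P1).

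For $1\leq i\leq r-1$, the effective divisor of $a$ has degree zero on $E_i$. Hence
\[(-E_i^2)\ord_{E_i}(a)\geq (E_{i-1}\cdot E_i)\ord_{E_{i-1}}(a),\]
where $-E_i^2$ and $E_{i-1}\cdot E_i$ are positive. Thus there is $c>0$ with $u_i\geq cu_0$ on $D$ for $0\leq i\leq r-1$. By concavity, $u_{i,s}\geq(1-s)u_i\geq(1-s)cu_0$ on $D$. This gives (P2).
\end{proof}

\begin{lemma}\label{lem:chain}
Let $Y$ be a model of $T$. One can go from any member of $\Gamma_Y$ to any other by a finite chain of paths. If the two components contain a given point $y$, then all members of these paths can be taken nonnegative on $\cO_{Y,y}$.
\end{lemma}
\begin{proof}
Let $Z$ be $Z_Y$ in the first case and $\Spec(\cO_{Y,y}/I\cO_{Y,y})$ in the second. It is connected. Divide its components into two nonempty classes, with unions $Z'$ and $Z''$, and let $x$ be a generic point of $Z'\cap Z''$. By Lemma~\ref{lem:path}, it suffices to show that $D=\cO_{Y,x}$ has dimension two; note that $\cO_{Y,y}\subseteq D$ in the second case.

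Write $ID=(\pi)$. The punctured spectrum of $D/\pi$ is disconnected, so $\dim D\geq2$. It stays disconnected when $D$ is replaced by its completion at the maximal ideal, which is a domain because $D$ is excellent and normal. But a hypersurface in a complete local domain of dimension at least three has connected punctured spectrum, by Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}. Hence $\dim D=2$.
\end{proof}

For $v\in V_T$ and $f\in A$, put
\[v_*(f)=\inf_{w\mid v}w(f).\]
We control this quantity through the coefficients of minimal polynomials. This way of treating all conjugates at once is used in \cite[Lemma 2.2]{HM}; see also \cite{Hei22}.

\begin{lemma}\label{lem:transfer}
Let $f\in A$ and let $T$ be a level.
\begin{enumerate}
\item $\nu(f)=\min_{v\in\Gamma_T}v_*(f)$.
\item For a path $(v_t)$ in $V_T$, the function $t\mapsto (v_t)_*(f)\in[0,\infty]$ is continuous, and it is concave on the intervals of \textup{(P1)}. Moreover $(v_t)_*(f)\geq c_t(v_0)_*(f)$ for $t<1$.
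\end{enumerate}
\end{lemma}
\begin{proof}
First let $f\in R^+$ have minimal polynomial $X^d+b_1X^{d-1}+\dots+b_d$ over $\Frac T$. Then $b_i\in T$, and the Newton polygon gives $v_*(f)=\min_i v(b_i)/i$ for every $v\in V_T$. The assertions follow from \eqref{eq:rees}, (P1) and (P2).

In general choose $a_n\in R^+$ with $\nu(f-a_n)\geq n$. Then $\min\{v_*(f),n\}=\min\{v_*(a_n),n\}$ for all $v\in V_T$. So $v_*(a_n)\to v_*(f)$ in the compact space $[0,\infty]$, uniformly in $v$, and the assertions pass to the limit.
\end{proof}

\begin{proposition}\label{prop:domain}
If $g\in A$ is nonzero, then $v_*(g)<\infty$ for every model $Y$ of every level $T$ and every $v\in\Gamma_Y$. Consequently $A$ is a domain.
\end{proposition}
\begin{proof}
Suppose that $(v_0)_*(g)=\infty$ at the start of a path. By Lemma~\ref{lem:transfer}(2), $(v_t)_*(g)=\infty$ for $t<1$, and by continuity also for $t=1$. So if $v_*(g)=\infty$ for one $v\in\Gamma_Y$, then by Lemma~\ref{lem:chain} this holds for all of them. Lemma~\ref{lem:transfer}(1) then gives $g=0$.

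Now let $f,g\in A$ be nonzero. By Lemma~\ref{lem:constant}, there are $T$ and $v\in\Gamma_T$ with $w(f)<\infty$ for all $w\mid v$. One of these $w$ has $w(g)<\infty$. Thus $fg\neq0$.
\end{proof}

Let $\At$ be the integral closure of $A$ in $\Frac A$. We say that $w\in V$ is \emph{defined at} $z\in\At$ if $z\in A_{\mathfrak p_w}$. In that case $w(z)$ makes sense, and it is nonnegative by integrality. We extend $\nu$ and $v_*$ to $\At$ by taking the infima only over those $w$ that are defined at $z$, with $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:integral}
Let $z\in\At$ and let $T$ be a level.
\begin{enumerate}
\item The assertions of Lemma~\ref{lem:transfer} hold with $z$ in place of $f$.
\item If $Y$ is a model of $T$ and $v\in\Gamma_Y$, then $v_*(z+z')\geq\min\{v_*(z),v_*(z')\}$ for all $z'\in\At$. The same inequality holds for $\nu$.
\item If $\sup_{b\in A}\nu(z-b)=\infty$, then $z\in A$.
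\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\mathfrak c=\{c\in A: cA[z]\subseteq A\}$. Since $A[z]$ is a finite $A$-module, every denominator of $z$ has a power in $\mathfrak c$. So $\mathfrak c\neq 0$, and $w$ is defined at $z$ if and only if $w(c)<\infty$ for some $c\in\mathfrak c$. We claim that for every $v\in V_T$,
\begin{equation}\label{eq:inf}
v_*(z)=\inf_{c\in\mathfrak c,\ k\geq1}\frac{v_*(cz^k)}{k}.
\end{equation}
Let $w\mid v$ and $c\in\mathfrak c$. If $w(c)=\infty$, then $w(cz^k)=\infty$, because $(cz^k)^2=c\cdot cz^{2k}$. If $w(c)<\infty$, then $w(cz^k)/k=w(c)/k+w(z)$, which decreases to $w(z)$ as $k\to\infty$. This proves \eqref{eq:inf}.

The formula for $\nu$, concavity, and the inequality involving $c_t$ all pass to the infimum in \eqref{eq:inf}. Also $\varphi(t)=(v_t)_*(z)$ is upper semicontinuous, as an infimum of continuous functions. If $t$ and $e$ lie in one interval of (P1), then concavity and $\varphi\geq0$ give
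\[\varphi((1-\lambda)t+\lambda e)\geq(1-\lambda)\varphi(t)\qquad(0<\lambda<1).\]
Taking for $e$ the endpoints of the interval shows that $\varphi$ is lower semicontinuous, also where it is infinite.

(2) We first show that, for any fixed nonzero $g\in A$, the infimum defining $v_*(z)$ is unchanged if we require $w(g)<\infty$. Let $w\mid v$ be defined at $z$ with $w(z)<\infty$, and write $z=f_1/f_2$ with $w(f_i)<\infty$. Choose a level $T'\supseteq T$ and $a_i\in T'$ with $\nu(f_i-a_i)>w(f_i)$. The restriction $v'$ of $w$ to $\Frac T'$ belongs to $\Gamma_{Y'}$ for a model $Y'$ of $T'$. By Proposition~\ref{prop:domain}, some $w'\mid v'$ has $w'(g)<\infty$. Since $w'(f_i)=w(f_i)$, this $w'$ is defined at $z$ and $w'(z)=w(z)$.

Taking for $g$ a common denominator of $z$ and $z'$ gives the inequality for $v_*$. The one for $\nu$ follows from (1).

(3) Choose $b_n\in A$ with $\nu(z-b_n)\geq n$. By (2), the $b_n$ converge to some $b\in A$, and $\nu(z-b)=\infty$. For nonzero $c\in\mathfrak c$, formula \eqref{eq:inf} applied to $z-b$ gives $\nu(c(z-b))=\infty$. So $z=b$.
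\end{proof}

\section{The main results}

\noindent\textbf{Notation}: We keep $A=\widehat{R^+}$ and its integral closure $\At$. Until the end of the proof of Theorem~\ref{thm:main}, we fix $h\in\At$ and a monic polynomial $P\in A[X]$ of degree $n$ with $P(h)=0$. We write $h=f/g$ with $f,g\in A$. Elements $\alpha_1,\dots,\alpha_n\in R^+$ are \emph{approximate roots of order $N$} if all coefficients of $P-\prod_j(X-\alpha_j)$ have $\nu\geq n^2N$. They exist for every $N$, since $R^+$ is dense in $A$ and monic polynomials over $R^+$ split.

\medskip

Theorem A will follow from this more precise statement.

\begin{theorem}\label{thm:main}
Let $S$ be a normal domain with $R\subseteq S\subseteq R^+$, and put $H=\Aut(R^+/S)$. In each of the cases \textup{(a)} and \textup{(b)} of Theorem A, the domain $A$ is normal and $A^H=\widehat S$.
\end{theorem}

The first three lemmas need neither (a) nor (b).

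\begin{lemma}\label{lem:roots}
Let $\alpha_1,\dots,\alpha_n$ be approximate roots of order $N$, and let $w\in V$.
\begin{enumerate}
\item If $w$ is defined at $h$, then $w(h-\alpha_k)\geq N$ for some $k$.
\item If $\sigma\in\Aut(R^+/R)$ fixes all $\alpha_j$ and $w$ is defined at $\sigma h-h$, then $w(\sigma h-h-(\alpha_k-\alpha_j))\geq N$ for some $j,k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $P(h)=0$ and $w(h)\geq0$, we have $\sum_k w(h-\alpha_k)\geq n^2N$. This gives (1).

For (2), consider the monic polynomial of degree $n^2$ whose roots are the differences of a root of $\sigma P$ and a root of $P$. It vanishes at $\sigma h-h$. Its coefficients are universal integer polynomials in those of $P$ and $\sigma P$. So it differs from $\prod_{j,k}(X-(\alpha_k-\alpha_j))$ by a polynomial whose coefficients have $\nu\geq n^2N$, and we conclude as before.
\end{proof}

The next lemma is the central step.

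\begin{lemma}\label{lem:continuous}
For every $N$ there is a level $T$ such that $\nu(\sigma h-h)\geq N$ for all $\sigma\in G_T$.
\end{lemma}
\begin{proof}
Choose a level $T$ and $v\in\Gamma_T$ as in Lemma~\ref{lem:constant} for the denominator $g$. Call $u\in V_T$ \emph{good} if for every $N$ there is a level $T'\supseteq T$ with $u_*(\sigma h-h)\geq N$ for all $\sigma\in G_{T'}$. By Lemma~\ref{lem:integral}(1), it suffices to show that every member of the finite set $\Gamma_T$ is good.

The valuation $v$ is good. Indeed, let $\lambda=\nu(g)$. If $T'\supseteq T$ contains sufficiently close approximations of $f$ and $g$, then $\nu(\sigma f-f)$ and $\nu(\sigma g-g)$ are at least $N+2\lambda$ for all $\sigma\in G_{T'}$. Every $w\mid v$ has $w(g)=w(\sigma g)=\lambda$, so it has value at least $N$ on
\[\sigma h-h=\frac{g(\sigma f-f)-f(\sigma g-g)}{g\cdot\sigma g}.\]

By Lemma~\ref{lem:chain}, it remains to prove that if $(v_t)$ is a path and $v_0$ is good, then $v_1$ is good. The inequality $(v_t)_*\geq c_t(v_0)_*$ on $\At$ shows that $v_t$ is good for each $t<1$.

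Fix $N$ and approximate roots $\alpha_j$ of order $N$. Let $F\in T[X]$ be the product of the minimal polynomials of the nonzero differences $\alpha_k-\alpha_j$. For $w\mid v_t$, list the values of $w$ at the roots of $F$ as $\lambda_1(t)\leq\dots\leq\lambda_d(t)$. These numbers are determined by the Newton polygon of $F$ for $v_t$. So they do not depend on $w$, and by (P1) they are continuous in $t$. We may therefore choose $t_0<1$ such that the compact set
\[\Lambda=\{N\}\cup\bigcup_{i=1}^d\lambda_i([t_0,1])\]
has Lebesgue measure at most $1$.

Since $v_{t_0}$ is good, there is a level $T'$ containing $T$ and all $\alpha_j$ such that $(v_{t_0})_*(\sigma h-h)\geq N$ for all $\sigma\in G_{T'}$. For such $\sigma$, put
\[\varphi(t)=\min\{(v_t)_*(\sigma h-h),N\}.\]
This function is continuous by Lemma~\ref{lem:integral}(1), and it maps $[t_0,1]$ into $\Lambda$ by Lemma~\ref{lem:roots}(2). Thus $\varphi([t_0,1])$ is an interval of length at most $1$. As $\varphi(t_0)=N$, we get $\varphi(1)\geq N-1$ for all $\sigma\in G_{T'}$. Since $N$ was arbitrary, $v_1$ is good.
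\end{proof}

We can now approximate $h$ locally on a model.

\begin{lemma}\label{lem:local}
For every integer $M\geq1$ there are a level $T_0$ and an ideal $J\subseteq T_0$ containing a power of $I$ with the following property. Let $T\supseteq T_0$ be a level and $Y$ a model of $T$ with $J\cO_Y$ invertible. Then there are open sets $U_i\subseteq Y$ covering $Z_Y$ and elements $a_i\in T$ such that
\begin{equation}\label{eq:local}
v_*(h-a_i)\geq M\quad\text{for all $v\in\Gamma_Y$ with center in $U_i$.}
\end{equation}
The $a_i$ glue to a section of $\cO_Y/I^M\cO_Y$.
\end{lemma}
\begin{proof}
Put $N=M+n$. Let $T_0$ be a level that satisfies Lemma~\ref{lem:continuous} for $N$ and contains approximate roots $\alpha_j$ of order $N$. Let $J$ be the product of the ideals $(\alpha_k-\alpha_j)T_0+I^mT_0$ for all $j,k$ and $1\leq m\leq N$. If $J\cO_Y$ is invertible, then so is each factor.

Fix $y\in Z_Y$ and choose $v\in\Gamma_Y$ whose component contains $y$. By Proposition~\ref{prop:domain}, there is $w\mid v$ with $w(g)<\infty$. By Lemma~\ref{lem:roots}(1), there is $j$ with $w(h-\alpha_j)\geq N$. Every extension of $v$ is $w\circ\sigma$ for some $\sigma\in G_T$. If it is defined at $h$, then $w$ is defined at both $h$ and $\sigma h$, and
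\[(w\circ\sigma)(h-\alpha_j)=w(\sigma h-\alpha_j)\geq\min\{w(\sigma h-h),w(h-\alpha_j)\}\geq N.\]
Thus $v_*(h-\alpha_j)\geq N$.

Write $I\cO_{Y,y}=(\pi)$, and let $V_y$ be the set of $u\in V_T$ that are nonnegative on $\cO_{Y,y}$. For each $k$, let $m_k\in\{0,\dots,N\}$ be maximal such that $\pi^{m_k}$ divides $\alpha_k-\alpha_j$ in $\cO_{Y,y}$. If $m_k<N$, then the principal ideal $(\alpha_k-\alpha_j,\pi^{m_k+1})$ of this local ring is generated by $\alpha_k-\alpha_j$. In all cases,
\[\min\{u(\alpha_k-\alpha_j),N\}\in[m_k,m_k+1]\qquad\text{for all }u\in V_y.\]
Note that $m_j=N$. By Lemma~\ref{lem:roots}(1), the function $u\mapsto\min\{u_*(h-\alpha_j),N\}$ maps $V_y$ into $\bigcup_k[m_k,m_k+1]$, a set of measure at most $n$. This function equals $N$ at $v$ and is continuous along paths. By Lemma~\ref{lem:chain}, it is at least $N-n=M$ at every member of $\Gamma_Y$ whose component contains $y$.

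So \eqref{eq:local} holds for $\alpha_j$ on the neighborhood of $y$ obtained by removing the components of $Z_Y$ that do not contain $y$. Letting $y$ vary gives the $U_i$ and $a_i$. Finally, Lemma~\ref{lem:integral}(2) gives $v(a_i-a_{i'})\geq M$ for all $v\in\Gamma_Y$ with center in $U_i\cap U_{i'}$. As $Y$ is normal, $a_i-a_{i'}$ is a section of $I^M\cO_Y$ on $U_i\cap U_{i'}$.
\end{proof}

The next two lemmas turn these local approximations into global ones.

\begin{lemma}\label{lem:gluep}
If $I=(\pi)$ contains a power of a prime $p$, then $h\in A$.
\end{lemma}
\begin{proof}
Fix $M\geq1$. Apply Lemma~\ref{lem:local} with $T=T_0$ and with $Y$ the normalized blowup of $J$. The map $Y\to\Spec T$ is an isomorphism over $\Spec T[1/\pi]$.

The space $\cX=\Spa(A[1/\pi],A)$ is affinoid perfectoid. A point $x\in\cX$ gives a map from $T$ to a valuation ring in which $\pi$ is a nonzero nonunit. By properness it has a center $\mathrm{sp}(x)\in Z_Y$. The map $\mathrm{sp}$ is continuous. Indeed, suppose that $\mathrm{sp}(x)$ lies in an affine open set $\Spec T[e_1/e,\dots,e_r/e]$ of $Y$. The support of $x$ in $T$ is a point of this open set at which $\pi\neq0$, so we can choose $e,e_l\in T$ with $e(x)\neq0$. Then the open neighborhood $\{|e_l|\leq|e|\neq0\text{ for all }l\}$ of $x$ maps into that open set.

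Hence the $a_i$, on the open sets $\mathrm{sp}^{-1}(U_i)$, define a global section $s$ of $\cO_\cX^+/\pi^M$. By (F1), $\pi s$ lifts to some $b'\in A$. Since $|b'|\leq|\pi|$ on $\cX$, the element $b=b'/\pi$ lies in $A$. It satisfies $|b-a_i|\leq|\pi|^{M-1}$ on $\mathrm{sp}^{-1}(U_i)$.

If $v\in\Gamma_Y$ has center in $U_i$, then every $w\mid v$ defines a point of $\mathrm{sp}^{-1}(U_i)$. So $v_*(b-a_i)\geq M-1$. By \eqref{eq:local} and Lemma~\ref{lem:integral}, we get $\nu(h-b)\geq M-1$. Since $M$ was arbitrary, Lemma~\ref{lem:integral}(3) gives $h\in A$.
\end{proof}

In characteristic zero we average instead. We use three known results.
\begin{itemize}
\item An integral Noetherian excellent $\Q$-scheme has a projective resolution of singularities \cite{Tem08}.
\item If $\rho\colon Y_1\to Y$ is a projective birational map of excellent regular schemes, then $R\rho_*\cO_{Y_1}=\cO_Y$ \cite{CR15}.
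\item If $Y$ is proper over a Noetherian $R$-algebra, then for each $M$ there is $M'\geq M$ such that $H^0(Y,\cO_Y/I^{M'}\cO_Y)$ and $H^0(Y,\cO_Y)$ have the same image in $H^0(Y,\cO_Y/I^{M}\cO_Y)$. This is part of the theorem on formal functions \cite[4.1]{EGAIII}.
\end{itemize}

\begin{lemma}\label{lem:glue0}
If $R$ contains $\Q$, then $h\in A$.
\end{lemma}
\begin{proof}
Fix $M\geq1$. By Lemma~\ref{lem:continuous}, choose a level $T$ with $\nu(\sigma h-h)\geq M$ for all $\sigma\in G_T$. Let $Y$ be a regular projective model of $T$, and choose $M'$ for $Y$ as above. Note that $H^0(Y,\cO_Y)=T$.

Let $T_0$ and $J$ be given by Lemma~\ref{lem:local} for $M'$. Choose a level $T'$ containing $T$ and $T_0$ such that $\Frac T'/\Frac T$ is Galois, with group $\Delta$. On the normalization of $Y$ in $\Frac T'$, take the normalized blowup $W$ of $\prod_{\sigma\in\Delta}\sigma(JT')$. Let $Y_1$ be a projective resolution of $W/\Delta$, and let $Y'$ be the normalization of $Y_1$ in $\Frac T'$. Then $Y_1\to Y$ is projective and birational, $Y_1=Y'/\Delta$, and $Y'$ dominates $W$. So $Y'$ is a model of $T'$ with $J\cO_{Y'}$ invertible. Lemma~\ref{lem:local} gives a section $s$ of $\cO_{Y'}/I^{M'}\cO_{Y'}$, with local representatives $a_i$.

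We claim that $\sigma s\equiv s$ modulo $I^M$ for all $\sigma\in G_T$. By normality it suffices to check this at each $v\in\Gamma_{Y'}$. Let $s$ be represented by $a_i$ at the center of $v$ and by $a_j$ at the center of $v\circ\sigma$. Then $\sigma s$ is represented by $\sigma a_j$ at the center of $v$. Each of the elements $h-a_i$, $\sigma h-h$ and $\sigma h-\sigma a_j$ has $v_*\geq M$. Hence $v(\sigma a_j-a_i)\geq M$, which proves the claim.

The average $\bar s=|\Delta|^{-1}\sum_{\sigma\in\Delta}\sigma s$ is therefore congruent to $s$ modulo $I^M$. It lies in
\[H^0(Y',\cO_{Y'}/I^{M'}\cO_{Y'})^\Delta=H^0(Y_1,\cO_{Y_1}/I^{M'}\cO_{Y_1})=H^0(Y,\cO_Y/I^{M'}\cO_Y).\]
The first equality holds because $|\Delta|$ is invertible. The second follows from $R\rho_*\cO_{Y_1}=\cO_Y$ and the projection formula, since $I\cO_Y$ is invertible. By the choice of $M'$, there is $b\in T$ with $b\equiv\bar s\equiv s$ modulo $I^M$. Now \eqref{eq:local} gives $v_*(h-b)\geq M$ for all $v\in\Gamma_{Y'}$. So $\nu(h-b)\geq M$, and Lemma~\ref{lem:integral}(3) applies.
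\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:gluep} and~\ref{lem:glue0} show that $A$ is normal. Clearly $\widehat S\subseteq A^H$. Let $b\in A^H$.

In case (a), choose $a\in R^+$ with $\nu(b-a)\geq M$. The same inequality holds for each conjugate of $a$ over $\Frac S$, hence for their average, which lies in $S$. As $M$ is arbitrary, $b\in\widehat S$.

In case (b), consider the map $\cX=\Spa(A[1/\pi],A)\to\cX_S=\Spa(\widehat S[1/\pi],\widehat S)$. A point of $\cX_S$ is given by a map from $S$ to a $\pi$-adically complete valuation ring with algebraically closed fraction field. By integrality this map extends to $R^+$, and then to $A$. So $\cX\to\cX_S$ is surjective.

A point of $\cX\times_{\cX_S}\cX$ gives two continuous maps $\psi_1,\psi_2$ from $A$ to a complete valued field that agree on $S$. Since $S$ is normal, there is $\sigma\in H$ with $\psi_2=\psi_1\circ\sigma$ on $R^+$ \cite[V, \S2, no.~3]{Bou}. By continuity this holds on $A$, so $\psi_1(b)=\psi_2(b)$. A function on a perfectoid space that vanishes at every point is zero. Hence the two pullbacks of $b$ agree, and (F2) gives $b\in\widehat S$.
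\end{proof}

\begin{proof}[Proof of Theorem A]
The ring $\widehat S$ is a subring of $A$, so it is a domain by Proposition~\ref{prop:domain}. In cases (a) and (b), an element of $\Frac\widehat S$ that is integral over $\widehat S$ lies in $A$ and is fixed by $H$. So it lies in $A^H=\widehat S$.
\end{proof}

We turn to Faltings' ring. Until the end of Corollary~\ref{cor:periods}, let $R$ and $\Rb$ be as in Theorem B, with $I=(p)$, and put $C=\widehat{\Rb}$. For a level $T$, the set $\Gamma_T$ now corresponds to the minimal primes of $pT$. The following perturbation, a standard device in $p$-adic Hodge theory, solves monic equations approximately inside $\Rb$.

\begin{lemma}\label{lem:etale}
Let $Q\in\Rb[X]$ be monic of degree $d\geq1$, let $a\in R^+$ be a root of $Q$, and let $w\in V$ and $m\geq1$. Then there is a $p$-th power $b$ in $\Rb$ with $Q(b)\in p^m\Rb$ and $w(a-b)\geq m/d$.
\end{lemma}
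\begin{proof}
Put $q=p^{m+1}$ and $F=Q(X^q)-p^mX$. Then $F'=p^m(pX^{q-1}Q'(X^q)-1)$. The second factor is a unit in $\Rb[X]/(F)$, since $p$ lies in the Jacobson radical of this ring. So the roots $x_1,\dots,x_{dq}$ of $F$ are distinct and lie in $\Rb$. The elements $b_i=x_i^q$ satisfy $Q(b_i)=p^mx_i$. Hence they are distinct, and
\[\prod_i(X-b_i)=Q(X)^q-p^{mq}X.\]
Evaluating at $a$ gives $\sum_iw(a-b_i)\geq mq$, so one of the $b_i$ works.
\end{proof}

Recall that $z\in\Frac C$ is \emph{almost integral} over $C$ if $cz^k\in C$ for one nonzero $c\in C$ and all $k$, and that $C$ is \emph{completely integrally closed} if it contains all such $z$. We use the following result of Heitmann and Ma \cite[Lemma 4.5]{HM}: in a $p$-adically complete domain, if $g\neq0$ and $f$ lies in the $p$-adic closure of $(g)$, then $f/g$ is almost integral. The first half of the next proof adapts to $\Rb$ their construction, by quadratic equations, of an element of infinite value \cite[Section 4]{HM}.

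\begin{proposition}\label{prop:notcic}
If $\dim R\geq2$, then $C$ is not completely integrally closed.
\end{proposition}
\begin{proof}
Fix $w\in V$ lying over a member of $\Gamma_R$. We first construct a nonzero $g\in C$ with $w(g)=\infty$.

Choose a maximal ideal $\m\subseteq R$ of height at least two, and $x\in\m$ outside all minimal primes of $pR$. The polynomial $X^2+xX+p^2$ has a root of $w$-value $2$. Lemma~\ref{lem:etale} with $m=4$ gives $g_1\in\Rb$ such that $w(g_1)\geq2$ and $g_1(g_1+x)$ is $p^2$ times a unit. Suppose that $g_1\in p\Rb$. Then every valuation over $\Gamma_R$ vanishes on $g_1+x$, so $g_1\in p^2\Rb$. Thus $g_1+x$ is a unit, which is impossible since it lies in $\m\Rb$. Therefore $g_1\notin p\Rb$.

Suppose that $g_i\in\Rb$ has $w(g_i)\geq i+1$. The valuation ring of $w$ is a localization of $R^+$, so $g_i/p^i=a/s$ with $a,s\in R^+$, $w(s)=0$ and $w(a)\geq1$. The polynomial $X^2+sX-a$ has a root $r\in R^+$ with $w(r)\geq1$, and $a/s-r=r^2/s$. By Lemma~\ref{lem:etale}, choose $r'\in\Rb$ with $w(r-r')\geq2$. Then $g_{i+1}=g_i-p^ir'$ has $w(g_{i+1})\geq i+2$. The limit $g$ of the $g_i$ satisfies $\nu(g-g_i)\geq i$. So $g\neq0$ and $w(g)=\infty$.

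Next we choose levels $T_0\subseteq T_1\subseteq\cdots$ in $\Rb$, with $g_{i+1}\in T_i$, and valuations $w_i\in V$ for $i\geq1$. Given $T_{i-1}$, Proposition~\ref{prop:domain} provides $w_i$ that agrees with $w$ on $T_{i-1}$ and has $\lambda_i:=w_i(g)<\infty$. Since $g_i\in T_{i-1}$, we have $\lambda_i\geq i$. Let $T_i$ contain $T_{i-1}$, $g_{i+1}$, and some $g_k$ with $k>\lambda_i$. Let $v_i\in\Gamma_{T_i}$ be the restriction of $w_i$. All extensions of $v_i$ have value $\lambda_i$ on $g$. In particular $w$ does not extend $v_i$. Since $w_j$ agrees with $w$ on $T_i$ for $j>i$, it follows that $w_j\mid v_i$ only for $j=i$.

Choose $e_i\in T_i$ with $v_i(e_i)=0$ and $v(e_i)\geq i$ for all other $v\in\Gamma_{T_i}$. This is possible because their centers are incomparable primes. Then $\nu(ge_i)\geq i$, so
\[f=\sum_{i\geq2\text{ even}}ge_i\]
converges and lies in the closure of $gC$. Thus $z=f/g$ is almost integral. By construction, $w_j(z)=0$ for even $j$ and $w_j(z)\geq2$ for odd $j$.

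Suppose that $z\in C$, and choose $a\in\Rb$ with $\nu(z-a)\geq1$. Put $T_\infty=\bigcup_iT_i$. The group $\Aut(R^+/T_\infty)$ fixes $f$ and $g$, hence $z$. So the product $b\in T_\infty$ of the $d$ conjugates of $a$ over $\Frac T_\infty$ satisfies $\nu(b-z^d)\geq1$. Hence $w_j(b)=0$ for even $j$ and $w_j(b)\geq1$ for odd $j$. But $w_j(b)=w(b)$ for all large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
The ring $\Rb$ contains $\varpi=p^{1/p}$. The Frobenius map $\Rb/\varpi\to\Rb/p$ is injective by normality, and it is surjective by Lemma~\ref{lem:etale} with $d=m=1$. So $C[1/p]$ is perfectoid, and $C$ is a normal domain by Theorem A. If $\dim R=1$, then $R$ is a Henselian discrete valuation ring. In that case $C$ is a valuation ring of rank one, hence completely integrally closed. The other case is Proposition~\ref{prop:notcic}.
\end{proof}

\begin{corollary}\label{cor:periods}
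The tilt $C^\flat$, the ring $A_{\inf}=W(C^\flat)$, and the completion $B_{\mathrm{dR}}^+$ of $A_{\inf}[1/p]$ along the kernel of $\theta\colon A_{\inf}[1/p]\to C[1/p]$ are domains.
\end{corollary}
\begin{proof}
As a multiplicative monoid, $C^\flat=\varprojlim_{x\mapsto x^p}C$, so $C^\flat$ is a domain. The kernel of $\theta$ is generated by a nonzerodivisor $\xi$. The $p$-adic filtration of $A_{\inf}$ and the $\xi$-adic filtration of $B^+_{\mathrm{dR}}$ are separated. Their graded rings are polynomial rings over the domains $C^\flat$ and $C[1/p]$.
\end{proof}

Our last result shows that Zariski's theorem fails for general infinite extensions in characteristic $p$.

\begin{proposition}\label{prop:example}
Let $p$ be odd, $R=\mathbb F_p[[\pi,u]]$ and $I=(\pi)$. Let $S_0$ be the union of the levels that become \'etale after inverting $\pi$, and let $S$ be the normalization of $S_0[\sqrt u]$. Then $\widehat S$ is not normal.
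\end{proposition}
\begin{proof}
Put $x=u^{1/2}$ and $y=u^{1/p}$. A root $y_k$ of $X^p-\pi^kX-u$ lies in $S_0$, and $(y_k-y)^p=\pi^ky_k$. So $y\in\widehat{S_0}$. The element $z=x/y$ of $R^+$ thus lies in $\Frac\widehat S$, and $z^2=y^{p-2}\in\widehat S$. We show that $z\notin\widehat S$.

The prime $uR$ is unramified in $S_0$, so $x\notin\Frac S_0$. The domain $S_0[1/\pi][x]$ is a filtered union of \'etale algebras over the regular ring $\mathbb F_p[[\pi,x]][1/\pi]$, so it is normal. Hence
\[S[1/\pi]=S_0[1/\pi]\oplus xS_0[1/\pi].\]
Choose $\sigma\in\Aut(R^+/S_0)$ with $\sigma x=-x$. It fixes $y$, so $\sigma z=-z$.

If $z\in\widehat S$, then $z\equiv s$ modulo $\pi R^+$ for some $s\in S$. Thus $2z\equiv s-\sigma s=xs_0$ with $s_0\in S_0[1/\pi]$. Since $x$ lies in no minimal prime of $\pi$ in any level containing it, we have $s_0\in R^+$. So $z\in(x,\pi)R^+$. But a valuation $w\in V$ with $w(u)=2$ has $w(x)=w(\pi)=1$ and $w(z)=1-2/p<1$, a contradiction.
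\end{proof}

Our proof of normality uses the excellent rings at finite level, so it does not address the following question about general perfectoid rings.

\begin{question}
If a $p$-torsion free perfectoid ring is a normal domain, must its tilt be normal?
\end{question}

\end{document}
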